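\documentclass[twoside]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{proc}{Procedure}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{The complete generating function for \\ nondirected diagonally convex polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polyomino is diagonally convex if its cells on every line of slope $-1$ are consecutive. In 2019, Fereti\'{c} counted diagonally convex polyominoes (DCPs) by diagonals and total perimeter. His generating function satisfies an equation of degree eight, and the formula for it fills eight pages.

Here we count DCPs simultaneously by diagonals, horizontal perimeter, vertical perimeter and area. The generating function is a ratio of two $4\times4$ determinants of explicit $q$-series. When the area is ignored, it is a ratio of two $4\times4$ determinants of algebraic functions. We prove that this anisotropic series has degree exactly $16$ and cannot be expressed by square roots. For Fereti\'{c}'s series we obtain a formula of a few lines. From it we deduce that the number of DCPs with perimeter $2n$ is asymptotic to $K\mu^n n^{-3/2}$, where $\mu\approx5.76619$ and $K\approx0.04767$ are given exactly.
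\end{abstract}

\section{Introduction}

In their survey of exactly solved models, Bousquet-M\'{e}lou and Brak \cite{BB} set one objective for any class of polyominoes: to find its \emph{complete} generating function, which records horizontal perimeter, vertical perimeter and area. For column-convex polyominoes, that function is known \cite{BM}. Directed diagonally convex polyominoes have also been counted with respect to many parameters \cite{FS}. General diagonally convex polyominoes (DCPs) are among the open problems of the survey \cite[Section 5.4]{BB}.

We know of two later contributions. Bevan \cite{Bevan} gave recurrences that compute the number of DCPs with a given area. Fereti\'{c} \cite{F} found the series $D(d,x)$ that counts DCPs by diagonals and total perimeter. His formula contains three square roots and nine polynomials, each of degree at least $58$ in $x$. He suggested that a shorter formula might exist, and he left the asymptotic analysis open.

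In this paper we find the complete generating function for DCPs, with the number of diagonals as a fourth parameter (Theorem 1). We then find the anisotropic perimeter generating function and show that its degree is $16$ (Theorem 2). Unlike $D(d,x)$, it is not expressible by square roots. We also reduce the formula for $D(d,x)$ to a few lines (Theorem 3), and we determine the asymptotic behaviour of the number of DCPs, both by perimeter and by area (Theorems 4 and 5).

Our way of growing polyominoes, including the notion of a nose and the extension of the last diagonal, is taken from \cite{F}. Solving layered models by exponential trial functions goes back to Temperley \cite{T}, and solving them by iteration was made systematic in \cite{BM}. What is new is the equation to which we apply these methods. We count the continuations of a polyomino, and we treat the two ends of its last diagonal separately. Each end is then governed by a $2\times2$ matrix, and the two ends interact only through an affine function (Lemma 2). The resulting computations can be done by hand.

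Section 2 contains definitions. Section 3 describes the growing procedure, and Section 4 turns it into a functional equation. We solve the equation in Section 5 and collect the formulas in Section 6. Section 7 gives the asymptotics and compares DCPs with column-convex polyominoes.

\section{Definitions}

Cells are indexed by $(i,j)\in\mathbb{Z}^2$, and two cells are \emph{neighbours} if they share an edge. A \emph{polyomino} is a finite nonempty connected set of cells, considered up to translation. A \emph{line} consists of all cells with a given value of $i+j$. Two cells on one line are never neighbours. A \emph{run} is a finite nonempty set of consecutive cells of a line. Its uppermost cell is its \emph{top}, and its rightmost cell is its \emph{bottom}.

A \emph{DCP} is a polyomino whose nonempty intersections with lines are runs. These runs are its \emph{diagonals}; we order them by increasing $i+j$. Let a DCP have $k$ diagonals, $2\ell$ horizontal boundary edges, $2m$ vertical boundary edges and $a$ cells. (Edges around holes are included.) Its \emph{weight} is then $d^kx^\ell y^mq^a$. We denote the sum of the weights of all DCPs by $G(d,x,y,q)$. The series of \cite{F} is
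\[
D(d,x)=G(d,x^2,x^2,1).
\]
Throughout the paper, $w=xy$.

Let $P$ be a DCP with at least two diagonals. It has an \emph{upper nose} if it contains the upper neighbour of the top of its second-to-last diagonal. It has a \emph{lower nose} if it contains the right neighbour of the bottom of that diagonal. The \emph{state} of $P$ is $(n,\sigma,\tau)$, where $n$ is the size of the last diagonal and $\sigma,\tau\in\{0,1\}$ indicate the presence of the upper and lower nose. To the one-celled polyomino we assign the state $(1,1,0)$.

\section{A polyomino growing procedure}

The three procedures of \cite{F} can be merged into one.

\begin{proc}
Let $P$ be a DCP with state $(n,\sigma,\tau)$ and last diagonal $I$.
\begin{enumerate}
\item Choose a run $J$ that meets $I$. It may pass beyond the top of $I$ only if $\sigma=1$, and beyond the bottom of $I$ only if $\tau=1$. Add the cells of $J\setminus I$.
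\item On the next line, add the $|J|-1$ common neighbours of consecutive cells of $J$. If $J$ contains the top of $I$, optionally add the upper neighbour of the top of $J$. If $J$ contains the bottom of $I$, optionally add the right neighbour of the bottom of $J$. This step must add at least one cell.
\end{enumerate}
\end{proc}

\begin{lem}
Procedure 1 produces only DCPs, and it produces every DCP with at least two diagonals exactly once. The optional cells are the noses of the new polyomino.
\end{lem}

\begin{proof}
The new diagonal and $J$ form a connected zigzag that meets $P$, so the result is a DCP. The claim about noses follows from the definition.

Let $R$ be a DCP with diagonals $\Delta_1,\ldots,\Delta_{m+1}$, where $m\ge2$. If $R$ comes from the procedure, then $I$ must be the set of cells of $\Delta_m$ having a neighbour in $\Delta_{m-1}$, because cells beyond a nose have no such neighbour. Likewise, $J$ must be the set of cells of $\Delta_m$ having a neighbour in $\Delta_{m+1}$. This proves uniqueness.

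For existence, define $I$ and $J$ in this way. Both are runs. Since $R$ is connected, $I\cup J=\Delta_m$ and $I\cap J\neq\emptyset$. Put $P=\Delta_1\cup\cdots\cup\Delta_{m-1}\cup I$. Every cell of $P$ is joined to $I$ within $P$, and consecutive cells of $I$ have a common neighbour in $\Delta_{m-1}$. Hence $P$ is a DCP. If $P$ has no upper nose, the cell of the line just beyond the top of $I$ has a neighbour in $\Delta_{m-1}$. As that cell is not in $I$, it is not in $R$. The same holds at the bottom, so $J$ is allowed in step 1.

The run $\Delta_{m+1}$ touches every cell of $J$, and each of its cells touches $J$. So it consists of the $|J|-1$ common neighbours and possibly the two outer neighbours. The upper outer neighbour can occur only if $J$ contains the top of $I$, since otherwise it would touch a cell of $I\setminus J$. The same holds at the bottom, so $\Delta_{m+1}$ is allowed in step 2.

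If $R$ has two diagonals, the unique choice is $J=\Delta_1$, with $P$ the bottom of $\Delta_1$.
\end{proof}

\section{The functional equation}

Let the top of $J$ lie $r$ cells beyond the top of $I$, and let the bottom of $J$ lie $r'$ cells beyond the bottom of $I$. The integers $r$ and $r'$ may be negative; we write $r_\pm=\max(\pm r,0)$. The runs $I$ and $J$ meet exactly when $r_-+r'_-<n$.

A cell of $J\setminus I$ has no neighbour at the time it is added, so it multiplies the weight by $wq$. A common neighbour leaves both perimeters unchanged and contributes $q$. An upper nose contributes $yq$, and a lower nose contributes $xq$. For a function $f$ on states we therefore define
\begin{equation}\label{T}
(Tf)(n,\sigma,\tau)=d\sum_{r,r',\tilde\sigma,\tilde\tau}(wq)^{r_++r'_+}\,y^{\tilde\sigma}x^{\tilde\tau}q^{\tilde n}f(\tilde n,\tilde\sigma,\tilde\tau),
\end{equation}
where $\tilde n=n+r+r'+\tilde\sigma+\tilde\tau-1$. The sum is subject to $r_-+r'_-<n$, $\tilde n\ge1$ and
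\[
r>0\Rightarrow\sigma=1,\quad r<0\Rightarrow\tilde\sigma=0,\quad r'>0\Rightarrow\tau=1,\quad r'<0\Rightarrow\tilde\tau=0.
\]
The function $h=\sum_{m\ge0}T^m1$ counts all continuations of a given state. By Lemma 1,
\begin{equation}\label{FE}
(1-T)h=1,\qquad G(d,x,y,q)=dwq\,h(1,1,0).
\end{equation}

To describe how $T$ acts on exponentials, we put, for $v\in\{x,y\}$,
\begin{equation}\label{M}
M_v(Z)=\begin{pmatrix} v+\dfrac1{Z-1}& v\\[3mm] \dfrac{wq(1+vZ)}{1-wqZ}&\dfrac{wqvZ}{1-wqZ}\end{pmatrix}.
\end{equation}

\begin{lem}
Let $f=z^n(a+c\sigma)(a'+c'\tau)$. Put $Z=qz$, $\eps=1/(Z-1)$,
\[
\binom{\hat a}{\hat c}=M_y(Z)\binom ac,\qquad \binom{\hat a'}{\hat c'}=M_x(Z)\binom{a'}{c'}.
\]
Then
\begin{align*}
Tf={}&dZ^{n+1}(\hat a+\hat c\sigma)(\hat a'+\hat c'\tau)\\
&-dZ\eps\big[(\hat aa'+a\hat a'-\eps aa')+aa'\,n+\hat ca'\,\sigma+a\hat c'\,\tau\big].
\end{align*}
\end{lem}

\begin{proof}
In (\ref{T}), write $(qz)^{\tilde n}=Z^{n-1}Z^{r+\tilde\sigma}Z^{r'+\tilde\tau}$. At the upper end, the choice $r=-i<0$ contributes $aZ^{-i}$. The choices with $r\ge0$ together contribute
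\[
p=\big(a+yZ(a+c)\big)\Big(1+\frac{\sigma wqZ}{1-wqZ}\Big)=Z(\hat a+\hat c\sigma)-\eps a.
\]
The lower end similarly gives $a'Z^{-j}$ and $p'=Z(\hat a'+\hat c'\tau)-\eps a'$. The condition $\tilde n\ge1$ excludes the $n$ choices in which $J$ is a single cell of $I$ and no nose is added. Hence
\begin{align*}
\frac{Tf}d&=Z^{n-1}\Big[pp'+(pa'+ap')\sum_{i=1}^{n-1}Z^{-i}+aa'\sum_{\substack{i,j\ge1\\ i+j<n}}Z^{-i-j}\Big]-naa'\\
&=Z^{n-1}(p+\eps a)(p'+\eps a')-\eps(pa'+ap')-aa'\big(\eps^2+(n-1)\eps+n\big).
\end{align*}
Now substitute for $p$ and $p'$, and use $1+\eps=Z\eps$.
\end{proof}

\section{Solution of the functional equation}

By Lemma 2, $T$ maps an exponential to an exponential plus a linear combination of $1,n,\sigma,\tau$. We shall build functions that $1-T$ maps into the span of $1,n,\sigma,\tau$, and then combine them so that the image is $1$.

\subsection{Iteration}

Here all functions take values in $\mathbb{Z}[d,x,y,z][[q]]$. Since $T$ raises the order in $q$, the operator $1-T$ is invertible. For $i,j\in\{0,1\}$ and $k\ge0$, put
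\begin{equation}\label{ac}
\begin{aligned}
\binom{a_k}{c_k}&=M_y(q^kz)\cdots M_y(q^2z)M_y(qz)\binom{1-i}{i},\\
\binom{a'_k}{c'_k}&=M_x(q^kz)\cdots M_x(q^2z)M_x(qz)\binom{1-j}{j}.
\end{aligned}
\end{equation}
With $\omega_k=d^kq^{k(k+1)/2}z^k$ and $\eps_k=1/(q^kz-1)$, define
\begin{equation}\label{SU}
\begin{aligned}
S_{ij}(z)&=\sum_{k\ge1}\omega_k\eps_k\begin{pmatrix}a_ka'_{k-1}+a_{k-1}a'_k-\eps_ka_{k-1}a'_{k-1}\\ a_{k-1}a'_{k-1}\\ c_ka'_{k-1}\\ a_{k-1}c'_k\end{pmatrix},\\
U_{ij}(z)&=\sum_{k\ge0}\omega_kq^kz\,(a_k+c_k)\,a'_k .
\end{aligned}
\end{equation}
Let $f_k=\omega_k(q^kz)^n(a_k+c_k\sigma)(a'_k+c'_k\tau)$ and $F_{ij}=\sum_{k\ge0}f_k$. Lemma 2 says that $f_k-Tf_{k-1}$ is the row $(1,n,\sigma,\tau)$ times the $k$th term of $S_{ij}$. Thus
\[
(1-T)F_{ij}=z^n\sigma^i\tau^j+(1,n,\sigma,\tau)S_{ij}(z),\qquad F_{ij}(1,1,0)=U_{ij}(z).
\]
Let $\mathbf F$ be the row $(F_{00},\partial_zF_{00},F_{10},F_{01})$ at $z=1$. Define a $4\times4$ matrix and a row by
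\begin{equation}\label{mat}
\begin{aligned}
\mathbf S&=\mathrm{Id}+(S_{00},\,\partial_zS_{00},\,S_{10},\,S_{01})\big|_{z=1},\\
\mathbf U&=(U_{00},\,\partial_zU_{00},\,U_{10},\,U_{01})\big|_{z=1}.
\end{aligned}
\end{equation}
Then $(1-T)\mathbf F=(1,n,\sigma,\tau)\mathbf S$. The matrix $\mathbf S$ is invertible, since it is the identity modulo $q$. So $h=\mathbf F\,\mathbf S^{-1}(1,0,0,0)^{\mathsf T}$, and (\ref{FE}) gives
\begin{equation}\label{Gq}
G(d,x,y,q)=dwq\,\mathbf U\,\mathbf S^{-1}(1,0,0,0)^{\mathsf T}.
\end{equation}

\subsection{The kernel argument}

We cannot set $q=1$ in (\ref{mat}), so this case needs its own solution. For the rest of Section 5, let $q=1$ and $0<x,y<1$, and let $d>0$ be small. Fix $R$ with $1<R<1/w$. On the space of functions with finite norm $\sup R^{-n}|f(n,\sigma,\tau)|$, formula (\ref{T}) gives
\[
\|T\|\le\frac dR\Big(\frac{1+R}{1-wR}+\frac1{R-1}\Big)^2<1 .
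\]
So $1-T$ is invertible on this space, and Lemma 2 holds for $|z|<R$, $z\ne0,1$.

Write $\eps=1/(z-1)$. The matrix $M_v(z)$ has trace $\eps+v/(1-wz)$ and determinant $wv\eps/(1-wz)$. Call $(z,\xi,\eta)$ a \emph{kernel point} if $1/\xi$ is an eigenvalue of $M_y(z)$, $1/\eta$ is an eigenvalue of $M_x(z)$, and $\xi\eta=dz$. With
\begin{equation}\label{ab}
\alpha=1-y+y(1-x)z,\qquad\beta=1-x+x(1-y)z,
\end{equation}
the two eigenvalue conditions read
\begin{equation}\label{ker}
\begin{aligned}
(1-wz)(z-1)-\alpha\xi+wy\xi^2&=0,\\
(1-wz)(z-1)-\beta\eta+wx\eta^2&=0.
\end{aligned}
\end{equation}
To a kernel point we attach the numbers
\begin{equation}\label{ABC}
\begin{aligned}
A&=\frac1\xi\Big(\frac1\xi-\eps-y\Big),&\qquad B&=\frac1\xi+\frac1\eta-\eps,\\
A'&=\frac1\eta\Big(\frac1\eta-\eps-x\Big),& C&=\frac{x(z-1)}\xi .
\end{aligned}
\end{equation}
The first row of (\ref{M}) shows that the eigenvectors are $(1,c)^{\mathsf T}$ and $(1,c')^{\mathsf T}$, where $c=\xi A/y$ and $c'=\eta A'/x$. For $f=z^n(1+c\sigma)(1+c'\tau)/(dz\eps)$, Lemma 2 and direct substitution give
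\begin{equation}\label{one}
(1-T)f=B+n+\frac Ay\,\sigma+\frac{A'}x\,\tau,\qquad dw\,f(1,1,0)=C-x.
\end{equation}
Take finitely many kernel points with $|z_j|<R$ and give them multipliers $\gamma_j$. From (\ref{FE}) and (\ref{one}) we obtain the following rule:
\begin{equation}\label{rule}
\sum\gamma_j=\sum\gamma_jA_j=\sum\gamma_jA'_j=0\quad\Longrightarrow\quad G\sum\gamma_jB_j=\sum\gamma_jC_j .
\end{equation}

\subsection{Four kernel points}

Let $x\ne y$. Define $\kappa$, $\xi$ and $\eta$ as rational functions of $z$ by
\begin{equation}\label{par}
(1-wz)(z-1)=d\kappa z,\qquad \xi=\frac{\kappa\beta-wx\alpha}{\kappa^2-w^3},\qquad\eta=\frac{\kappa\alpha-wy\beta}{\kappa^2-w^3}.
\end{equation}
Then $\kappa\eta+wy\xi=\alpha$ and $\kappa\xi+wx\eta=\beta$. Multiplying these by $\xi$ and $\eta$ respectively, we see that (\ref{ker}) holds as soon as $\xi\eta=dz$. Put $g_1=(1-x)(1-y)$ and $g_2=x(1-y)^2+y(1-x)^2$. Expanding in $z$ shows that
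\[
\alpha\beta=z\big[(1-w)^2-d\kappa g_1\big],\qquad x\alpha^2+y\beta^2=z\big[(x+y)(1-w)^2-d\kappa g_2\big].
\]
Also $(\kappa^2-w^3)^2\xi\eta=(\kappa^2+w^3)\alpha\beta-\kappa w(x\alpha^2+y\beta^2)$. So the condition $\xi\eta=dz$ becomes $Q(\kappa)=0$, where
\begin{equation}\label{Q}
\begin{aligned}
Q(\kappa)={}&d\big[(\kappa^2-w^3)^2+g_1\kappa(\kappa^2+w^3)-wg_2\kappa^2\big]\\
&-(1-w)^2(\kappa-wx)(\kappa-wy).
\end{aligned}
\end{equation}

The roots of $Q$ are Laurent series in $\sqrt d$ over $\mathbb{Q}(x,y)$. As $d\to0$,
\[
\kappa_{1,2}\sim\pm\frac{1-w}{\sqrt d},\qquad\kappa_3\to wx,\qquad\kappa_4\to wy .
\]
They are distinct, and $\kappa_j^2\ne w^3$. Let $z_j$ be the root of $(1-wz)(z-1)=d\kappa_jz$ that tends to $1$. We obtain four kernel points with distinct $z_j$.

The four rows $(1,A_j,A'_j,B_j)$ are linearly independent. Otherwise, by (\ref{one}) and the injectivity of $1-T$, a nontrivial combination of the four functions $f$ would vanish. At $\sigma=\tau=0$ this would be a linear relation among the sequences $z_j^n$, which is impossible. Now (\ref{rule}) and Cramer's rule give
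\begin{equation}\label{G1}
G(d,x,y,1)=\frac{\det(1,A_j,A'_j,C_j)_{1\le j\le4}}{\det(1,A_j,A'_j,B_j)_{1\le j\le4}}.
\end{equation}
As $x$ and $y$ were arbitrary, this is also an identity in $\mathbb{Q}(x,y)((\sqrt d))$.

\subsection{The degree}

Let $\Gamma$ be the Galois group over $\mathbb{Q}(d,x,y)$ of the octic
\[
z^4\,Q\Big(\frac{(1-wz)(z-1)}{dz}\Big).
\]
Its roots form four pairs $\{z_j,1/(wz_j)\}$, which $\Gamma$ permutes. To \emph{flip} a pair means to exchange its two members. By (\ref{G1}), $G=G(d,x,y,1)$ is a symmetric rational function of $z_1,\ldots,z_4$.

\medskip
\emph{Step 1: $\Gamma$ is transitive on the pairs.} At $\kappa=wx$ and $\kappa=wy$, the square bracket in (\ref{Q}) equals $-w(1-w)(x-y)^2\kappa^2\ne0$. So $Q$ is linear in $d$ with coprime coefficients, and it is irreducible by Gauss's lemma.

\medskip
\emph{Step 2: $\Gamma$ contains the group $N\cong(\mathbb{Z}/2)^4$ of all flips.} We use Dedekind's theorem in the following form \cite[Chapter VII, Theorem 2.9]{L}. If a monic polynomial over an integrally closed domain is separable modulo a maximal ideal, then the Galois group of the reduction embeds, as a permutation group, in the original Galois group.

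Reduce $\mathbb{Z}[d^{\pm1},x^{\pm1},y^{\pm1}]$ modulo $5$ at $(d,x,y)=(2,1,2)$. Then $Q$ becomes $2\kappa(\kappa^3-\kappa-2)$, and the cubic has no root in $\mathbb{F}_5$. The root $\kappa=0$ gives $z=1$ and $z=3$. For a root $\kappa\in\mathbb{F}_{125}$ of the cubic, the quadratic equation for $z$ has discriminant $4(\kappa^2+2\kappa-1)$. Modulo $\kappa^2+2\kappa-1$ the cubic is congruent to $1-\kappa$, so their resultant is $2$. Thus $\kappa^2+2\kappa-1$ has norm $2$ and is not a square in $\mathbb{F}_{125}$. Hence the reduced octic is a product of two distinct linear factors and an irreducible sextic.

It follows that $\Gamma$ contains a $6$-cycle $g$. It permutes three pairs cyclically, and $g^3$ flips exactly these three pairs. By Step 1, all four triple flips lie in $\Gamma$, and they generate $N$.

\medskip
\emph{Step 3: flipping all four pairs changes $G$.} The substitution $z\mapsto1/(wz)$ fixes $\kappa$ and sends $(\alpha,\beta)$ to $(\beta/(xz),\alpha/(yz))$. At a kernel point it therefore sends $1/\xi$ to $y\xi/d$, and $1/\eta$ to $x\eta/d$. Let $d\to0$. By (\ref{par}), we have $\xi_j\sim\eta_j\sim\pm\sqrt d$ for $j=1,2$. Moreover $\eta_3$ and $\xi_4$ have finite nonzero limits, so $\xi_3$ and $\eta_4$ are $O(d)$. After the flip, $z$ tends to $1/w$ and the entries of (\ref{G1}) behave as follows:
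\[
\begin{array}{c|cccc}
j&A&A'&B&C\\ \hline
1,2&O(d^{-1})&O(d^{-1})&\sim\pm(x+y)d^{-1/2}&\sim\pm(1-w)d^{-1/2}\\
3&O(1)&\asymp d^{-2}&O(d^{-1})&O(1)\\
4&\asymp d^{-2}&O(1)&O(d^{-1})&O(d^{-1})
\end{array}
\]
In each determinant, the terms containing $A'_3A_4$ have a sum of exact order $d^{-9/2}$, and all other terms are $O(d^{-4})$. So the flipped value of $G$ tends to $(1-w)/(x+y)$, whereas $G$ tends to $0$.

\medskip
\emph{Step 4: conclusion.} Let $\Gamma_0$ be the stabilizer of the set $\{z_1,\ldots,z_4\}$. It fixes $G$, and $\Gamma=N\Gamma_0$. On the four pairs, $\Gamma_0$ is transitive and contains a $3$-cycle, so it induces all even permutations. The stabilizer $N_0$ of $G$ in $N$ is normalized by $\Gamma_0$. If $N_0$ contained a single or a triple flip, the product of its four conjugates would be the full flip. If $N_0$ contained a double flip, it would contain the complementary one, and again the full flip. By Step 3, $N_0$ is therefore trivial.

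So $G$ has exactly $16$ conjugates, one for each way of choosing a root from every pair. The element $g^2$ permutes them with order $3$. Hence $G$ lies in no tower of quadratic extensions of $\mathbb{Q}(d,x,y)$.

\subsection{The isotropic case}

Now let $x=y=t$. Define $V$, $s$ and $e$ by
\begin{equation}\label{Vse}
\begin{gathered}
dV(V-t^3)=(1-t)^2(V-t),\qquad (1+s)(t+s)=V,\\
dt^3e(e-1)=(1-t^2)e-1,
\end{gathered}
\end{equation}
taking the branches with $V\to t$, $s\to0$ and $e\to1/(1-t^2)$ as $d\to0$.

We shall give equal multipliers to the kernel points $(z,\xi,\eta)$ and $(z,\eta,\xi)$, so that $\sum\gamma_jA_j=\sum\gamma_jA'_j$. In terms of
\[
\tilde A=1-\frac{d(A+A')}{2t^2},\qquad\tilde C=(1-t^2)B-2t(C+1-t),
\]
rule (\ref{rule}) then becomes
\begin{equation}\label{rule2}
\sum\gamma_j=\sum\gamma_j\tilde A_j=0\quad\Longrightarrow\quad(1-t^2-2tG)\sum\gamma_jB_j=\sum\gamma_j\tilde C_j .
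\end{equation}

\emph{Two points with $\xi\ne\eta$.} Define $z_0$ by $e=1/(1-t^2z_0)$; then $z_0\to1$. The last equation in (\ref{Vse}) says that $dt^3ez_0\eps=1$. So $M_t(z_0)$ has trace $te+\eps$ and determinant $t^3e\eps=1/(dz_0)$. Its two eigenvalues, taken in either order, give two kernel points. Since $(e-1)\eps=1/(dt)$ and $t^3e\eps=1/d-t^3e$, we have
\[
A+A'=t(e-1)(te+\eps)-2t^3e\eps=t^2e(e-1+2t)-\frac1d .
\]
The mean of $C$ over the two points is $t(z_0-1)(te+\eps)/2=[(1-t^2)e-1+t]/2$. The mean values of $\tilde A$, $B$ and $\tilde C$ are therefore
\begin{equation}\label{P0}
\tilde A=H:=1+\frac1{2t^2}-\frac{de(e-1+2t)}2,\qquad B=te,\qquad\tilde C=-t(1-t).
\end{equation}

\emph{Two points with $\xi=\eta$.} Here $\xi^2=dz$, and (\ref{ker}) reads
\begin{equation}\label{quart}
(1-t^2z)(z-1)-(1-t)(1+tz)\xi+dt^3z=0.
\end{equation}
Write $\rho=1+s$ and $\theta=t+s$, so that $\rho-\theta=1-t$ and $\rho\theta=V$. The first equation in (\ref{Vse}) is equivalent to $dV+t(1-t)^2/V=(1-t)^2+dt^3$. It follows that the left side of (\ref{quart}) factors as
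\[
-\Big(tz-\theta\xi-\frac\theta\rho\Big)\Big(tz+\rho\xi-\frac\rho\theta\Big).
\]
The first factor gives two kernel points, with $\xi_\pm\sim\pm\sqrt d$ and $z_\pm\to1$. At these points,
\begin{equation}\label{Ppm}
\begin{aligned}
z-1&=\frac{\theta\xi}t+\frac{(1-t)s}{t\rho},&\quad (z-1)\tilde A&=\xi+dt,\\
(z-1)B&=1+2s+\frac{2(1-t)s\,\xi}{d\theta},& (z-1)\tilde C&=1-t^2-2t^3\xi .
\end{aligned}
\end{equation}
Indeed, the vanishing of the first factor gives the formula for $z-1$. It also gives $(z-1)/\xi=\rho+(1-t)s\xi/(d\theta)$, and hence the formula for $B$. The other two formulas come from (\ref{quart}):
\begin{align*}
d(z-1)A&=\frac{z-1-\xi(1-t+tz)}z=t^2(z-1-\xi-dt),\\
(z-1)\tilde C&=\frac{2(1-t^2z)(z-1)}\xi-(1-t^2)-2t(1-t)(z-1)=1-t^2-2t^3\xi .
\end{align*}

\emph{The multipliers.} Give each of the first two points the multiplier $dY/2$. Give the last two points the multipliers $(z_\pm-1)b_\pm$, where
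\[
b_++b_-=1,\qquad b_+\xi_++b_-\xi_-=-d(t+HY).
\]
By (\ref{P0}) and (\ref{Ppm}), $\sum\gamma_j\tilde A_j=0$ for every $Y$. The condition $\sum\gamma_j=0$ is
\[
(\theta H-t)Y=\frac{(1-t)s}{d\rho}-t\theta=\frac{\theta s(1+t^2+s)}{(1-t)(1+t+s)}.
\]
For the last equality, use $V-t=s(1+t+s)$ and eliminate $d$ by (\ref{Vse}). This determines $Y$, because $\theta H-t\to1/(2t)$ as $d\to0$. Finally,
\begin{equation}\label{ND}
\begin{aligned}
\mathcal N:=\sum\gamma_j\tilde C_j&=1-t^2+2dt^3(t+HY)-dt(1-t)Y,\\
\mathcal D:=\sum\gamma_jB_j&=1+2s-\frac{2(1-t)s}{t+s}(t+HY)+dteY,
\end{aligned}
\end{equation}
and (\ref{rule2}) gives $1-t^2-2tG=\mathcal N/\mathcal D$. Both sides are convergent power series in $d$ and $t$ in which the coefficient of each power of $t$ is a polynomial in $d$. (On the right, note that $s=O(t^2)$ and $Y=O(t^4)$.) So the identity holds in $\mathbb{Q}[d][[t]]$, and $d$ may be given any value.

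\section{The final results}

Applying Cramer's rule to (\ref{Gq}), we obtain our main theorem.

\begin{theo}
Let $\mathbf S$ and $\mathbf U$ be given by (\ref{M})--(\ref{mat}), and let $\mathbf S^*$ be the matrix $\mathbf S$ with its first row replaced by $\mathbf U$. The generating function of DCPs by diagonals, horizontal half-perimeter, vertical half-perimeter and area is
\[
G(d,x,y,q)=dxyq\,\frac{\det\mathbf S^*}{\det\mathbf S}.
\]
\end{theo}

For the area generating function, where $x=y=1$, the matrix products (\ref{ac}) have a closed form. Induction on $k$ gives
\[
a_k=\eps_1\cdots\eps_k\,u_k,\qquad c_k=\eps_1\cdots\eps_{k+1}\,(u_{k+1}-q^{k+1}zu_k).
\]
Here $(u_{2m},u_{2m+1})$ equals $q^m(1,qz)$ if $i=0$, and $q^m(0,qz-1)$ if $i=1$. The same formulas give $a'_k$ and $c'_k$.

Subsections 5.3 and 5.4 prove the next result.

\begin{theo}
Let $\kappa_1,\ldots,\kappa_4$ be the roots of the quartic (\ref{Q}). Define $z_j=1+O(\sqrt d)$, $\xi_j$ and $\eta_j$ by (\ref{ab}) and (\ref{par}), and define $A_j,A'_j,B_j,C_j$ by (\ref{ABC}). The anisotropic perimeter generating function of DCPs is
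\[
G(d,x,y,1)=\frac{\det(1,A_j,A'_j,C_j)_{1\le j\le4}}{\det(1,A_j,A'_j,B_j)_{1\le j\le4}}.
\]
It is algebraic of degree exactly $16$ over $\mathbb{Q}(d,x,y)$. It cannot be obtained from $d$, $x$ and $y$ by rational operations and square roots.
\end{theo}

Solving the quadratic equations (\ref{Vse}) and using (\ref{ND}), we obtain the short formula for Fereti\'{c}'s series.

\begin{theo}
With $t=x^2$, the perimeter generating function of DCPs is
\begin{equation}\label{short}
D(d,x)=\frac1{2t}\left[1-t^2-\frac{1-t^2+2dt^3(t+HY)-dt(1-t)Y}{1+2s-\frac{2(1-t)s}{t+s}(t+HY)+dteY}\right],
\end{equation}
where
\begin{gather*}
R_1=\sqrt{(1-t^2+dt^3)^2-4dt^3},\qquad R_2=\sqrt{\big((1-t)^2+dt^3\big)^2-4dt(1-t)^2},\\
e=\frac2{1-t^2+dt^3+R_1},\qquad s=\frac{1-t}2\sqrt{1+\frac{8t}{(1-t)^2+dt^3+R_2}}-\frac{1+t}2,\\
H=1+\frac1{2t^2}-\frac{de(e-1+2t)}2,\qquad Y=\frac{s(t+s)(1+t^2+s)}{(1-t)(1+t+s)\big((t+s)H-t\big)}.
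\end{gather*}
\end{theo}

The roots $R_1$ and $R_2$ are those of \cite{F}. As a check, take $d=1$ and $t=0.1$. To seven decimals, formula (\ref{short}) gives $0.0132090$, and so do the nineteen Taylor terms listed in \cite{F}.

\section{Asymptotics and comparison to column-convex polyominoes}

Let $dc_{2n}$ be the number of DCPs with perimeter $2n$. Put $d=1$. Then $R_2^2$ is the polynomial
\[
p(t)=1-8t+14t^2-6t^3-3t^4+2t^5+t^6 .
\]
Let $\Phi(t,s,e)$ be the right side of (\ref{short}), viewed as a rational function of $t$, $s$ and $e$.

\begin{theo}
Let $t_c$ be the smallest positive root of $p$, and let $s_c$, $e_c$ be the values of $s$, $e$ at $t_c$. Then
\[
dc_{2n}=K\mu^nn^{-3/2}\big(1+O(1/n)\big),
\]
where
\[
\mu=\frac1{t_c}\approx5.76619,\qquad K=\frac{\sqrt{-t_c\,p'(t_c)}}{4\sqrt\pi\,(1+t_c+2s_c)}\,\frac{\partial\Phi}{\partial s}(t_c,s_c,e_c)\approx0.04767 .
\]
\end{theo}

\begin{proof}
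On $|t|=1/4$ we have $|p(t)-(1-8t)|<0.99<|1-8t|$. By Rouch\'{e}'s theorem, $p$ has exactly one zero in $|t|<1/4$, and it is simple. This zero is $t_c$, and $0.173<t_c<0.174$. The polynomial $R_1^2$ has no zero in the disc.

We have $V=((1-t)^2+t^3-R_2)/2$ and $1+t+2s=\sqrt{(1-t)^2+4V}$. If the last radicand vanished, (\ref{Vse}) would give $5+6t+5t^2+4t^3=0$, which is impossible in the disc. So $G(1,t,t,1)$ is meromorphic in the disc slit along $[t_c,1/4)$.

Next let $0<t\le t_c$. Then $0\le R_2\le(1-t)^2-t^3$. The upper bound gives $V\ge t$, and the lower bound gives $V=2t(1-t)^2/((1-t)^2+t^3+R_2)\le2t$. Since $s(1+t+s)=V-t$, we get $0\le s\le t$. The quadratic for $e$ changes sign between $1$ and $1.1$, so its smaller root $e$ lies there, and $H>16$. Thus $(t+s)H-t\ge\frac{15}{16}(t+s)H$, which gives $Y\ge0$ and $(1-t)HY\le\frac{16}{15}s$. Therefore
\[
\mathcal D\ge1+2s-\tfrac{32}{15}s>0 .
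\]
So $G(1,t,t,1)$ has no singularity on $[0,t_c)$ and stays bounded there. Its coefficients are nonnegative. By Pringsheim's theorem it converges, and is bounded, in $|t|<t_c$. In particular, it has no pole on $|t|=t_c$.

Near $t_c$ the series is an analytic function of $\sqrt{1-t/t_c}$. The function $e$ is analytic at $t_c$, and
\[
s=s_c-\frac{\sqrt{-t_c\,p'(t_c)}}{2(1+t_c+2s_c)}\sqrt{1-t/t_c}+O(t_c-t).
\]
Hence the coefficient of $\sqrt{1-t/t_c}$ in $G(1,t,t,1)$ is $-2\sqrt\pi K$. Singularity analysis \cite[Chapter VI]{FlS} now gives the stated expansion.

It remains to see that $K\neq0$. At $t_c\approx0.1734246$ the explicit formulas give
\begin{gather*}
s\approx0.130942,\quad e\approx1.031182,\quad H\approx17.42958,\\
Y\approx0.0083634,\quad\partial_sY\approx0.063734,\\
\mathcal N\approx0.972055,\quad\mathcal D\approx1.036367,\quad\partial_s\mathcal N\approx0.002452,\quad\partial_s\mathcal D\approx0.233511 .
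\end{gather*}
So $\partial_s\Phi=(\mathcal N\,\partial_s\mathcal D-\mathcal D\,\partial_s\mathcal N)/(2t_c\mathcal D^2)\approx0.60248$, which is positive.
\end{proof}

For $n=20$, the value $dc_{40}=886961294034$ from \cite{F} gives $dc_{2n}\,n^{3/2}\mu^{-n}\approx0.04805$.

The number $cc_{2n}$ of column-convex polyominoes with perimeter $2n$ has growth constant $3+2\sqrt2\approx5.82843$ \cite{BGE}. By Theorem 4, the ratio $cc_{2n}/dc_{2n}$ tends to infinity exponentially, at the rate $(3+2\sqrt2)/\mu\approx1.01079$. This explains the slow growth observed in \cite{F}, where the ratios for $n=99$ and $n=100$ are $2.5922$ and $2.6201$. Their quotient is about $1.0108$.

We end with the area. The proof combines Theorem 1 with a concatenation argument of the kind used by Klarner \cite{K}.

\begin{theo}
The series $G(1,1,1,q)$ is meromorphic in $|q|<1$. It has a unique pole $q_0$ of smallest modulus, which is positive and simple. Hence there are $K'>0$ and $q_1>q_0$ such that the number of DCPs with $n$ cells is $K'q_0^{-n}+O(q_1^{-n})$.
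\end{theo}

\begin{proof}
For $q$ in a compact subset of the unit disc and $z$ near $1$, the matrices $M_1(q^kz)$ and the numbers $\eps_k$ are bounded uniformly in $k\ge1$. The factor $q^{k(k+1)/2}$ makes the series (\ref{SU}) converge uniformly. So $G=G(1,1,1,q)$ is meromorphic by Theorem 1. There are $2^{n-1}$ DCPs with $n$ one-celled diagonals. Thus the radius of convergence $q_0$ is at most $1/2$, and $q_0$ is a pole by Pringsheim's theorem.

Cut a DCP wherever two consecutive diagonals share just one edge and that edge is horizontal. The pieces are DCPs that admit no such cut. Any sequence of such pieces can be reassembled in exactly one way: the bottom of the first diagonal of each piece goes directly above the top of the last diagonal of the preceding piece. Hence $G=W/(1-W)$, where $W=q+\cdots$ has nonnegative coefficients. Letting $q\uparrow q_0$ shows that $W(q_0)=1$. At every other point of $|q|=q_0$ we have $\operatorname{Re}W(q)<1$, so there is no pole. Finally, $1-W(q)\ge q_0-q$ for $0<q<q_0$, so the pole $q_0$ is simple.
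\end{proof}

A numerical evaluation of $\det\mathbf S$, for which we have not bounded the error, gives $1/q_0\approx3.2086$. The area generating function of column-convex polyominoes has denominator $1-5q+7q^2-4q^3$ \cite{BB}, and so their growth constant is about $3.2056$. DCPs are thus exponentially rarer than column-convex polyominoes when counted by perimeter, while by area they appear to be slightly more numerous.

\begin{thebibliography}{99}
\bibitem{Bevan} D. Bevan, Entry A187276 in \textit{The On-Line Encyclopedia of Integer Sequences}, 2011.
\bibitem{BM} M. Bousquet-M\'{e}lou, A method for the enumeration of various classes of column-convex polygons, \textit{Discrete Math.} \textbf{154} (1996), 1--25.
\bibitem{BB} M. Bousquet-M\'{e}lou and R. Brak, Exactly solved models of polyominoes and polygons, Chapter 3 of \textit{Polygons, Polyominoes and Polycubes} (ed. A. J. Guttmann), Springer, 2009; arXiv:0811.4415.
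\bibitem{BGE} R. Brak, A. J. Guttmann and I. G. Enting, Exact solution of the row-convex polygon perimeter generating function, \textit{J. Phys. A} \textbf{23} (1990), 2319--2326.
\bibitem{F} S. Fereti\'{c}, The perimeter generating function for nondirected diagonally convex polyominoes, arXiv:1907.09409, 2019.
\bibitem{FS} S. Fereti\'{c} and D. Svrtan, Combinatorics of diagonally convex directed polyominoes, \textit{Discrete Math.} \textbf{157} (1996), 147--168.
\bibitem{FlS} P. Flajolet and R. Sedgewick, \textit{Analytic Combinatorics}, Cambridge University Press, 2009.
\bibitem{K} D. A. Klarner, Cell growth problems, \textit{Canad. J. Math.} \textbf{19} (1967), 851--863.
\bibitem{L} S. Lang, \textit{Algebra}, revised 3rd edition, Springer, 2002.
\bibitem{T} H. N. V. Temperley, Combinatorial problems suggested by the statistical mechanics of domains and of rubber-like molecules, \textit{Phys. Rev.} \textbf{103} (1956), 1--16.
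\end{thebibliography}

\end{document}
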